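\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\newtheorem*{theocopy}{Theorem~\ref{theo:planar}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\del}{\textsc{Delete}}
\newcommand{\delsave}{\textsc{DelSave}}
\newcommand{\wdg}{\mathsf{wd}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\disc}[1]{G\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof that planar graphs are weakly 4-degenerate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weak degeneracy, introduced by Bernshteyn and Lee, measures the number of colors
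needed by a greedy algorithm in which each vertex may spare one of its neighbors.
Planar graphs have weak degeneracy at most $4$, a strengthening of Thomassen's
$5$-list-coloring theorem. The original proof of this bound contained an error, and
the correct proof by Bernshteyn, Lee, and Smith-Roberge uses an inductive statement
with three precolored vertices and an exceptional configuration. We give a short,
self-contained proof in which only one edge is precolored and the inductive
statement has no exceptions.
\end{abstract}

\maketitle

\section{Introduction}

We consider only finite simple graphs. For a vertex $v$ and a set $S$ of vertices,
$\deg_S(v)$ is the number of neighbors of $v$ in $S$.

Suppose that the vertices of a graph are colored one by one from given lists.
Coloring $u$ will in general cost each neighbor of $u$ one color. However, if $u$
has more colors left than some neighbor $w$, then the color of $u$ can be chosen so
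that $w$ loses nothing. Bernshteyn and Lee \cite{BL} turned this observation into a
graph parameter. In their definition, the value of a vertex stands for the size of
its list minus one.

\begin{defn}[Weak degeneracy]
Let $G$ be a graph in which each vertex $v$ has an initial \emph{value}
$f(v) \in \set{0,1,2,\ldots}$. Two operations are available.
\begin{itemize}
\item $\del(u)$ removes $u$ and lowers the value of each neighbor of $u$ by $1$.
\item $\delsave(u,w)$ requires $w$ to be a neighbor of $u$ whose current value is
strictly smaller than that of $u$. It removes $u$ and lowers the value of each
neighbor of $u$ other than $w$ by $1$. We say that $u$ \emph{saves} $w$.
\end{itemize}
The graph $G$ is \emph{weakly $f$-degenerate} if these operations can remove all its
vertices with no value ever becoming negative. The \emph{weak degeneracy} $\wdg(G)$
is the least $d$ for which this is possible when all initial values equal $d$.
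\end{defn}

The list-chromatic number, the DP-chromatic number, and their on-line versions are
all at most $\wdg(G)+1$ \cite[Proposition~1.3]{BL}. Thus the following result, the
first of the main theorems of \cite{BL}, implies Thomassen's theorem \cite{Tho94}
that planar graphs are $5$-list-colorable.

\begin{theo}\label{theo:planar}
If $G$ is a planar graph, then $\wdg(G) \leq 4$.
\end{theo}

The bound is sharp, as Voigt \cite{Voi} found planar graphs that are not
$4$-list-colorable.

The argument in \cite{BL} follows Thomassen's induction, but Tao Wang noticed that it
is flawed; see \cite[\S1]{BLS}. The first correct proof is due to Bernshteyn, Lee,
and Smith-Roberge \cite{BLS}, who adapted a list-coloring theorem of
Dvo\v{r}\'ak, Lidick\'y, and Mohar \cite[Theorem~6]{DLM}. In their inductive
statement \cite[Theorem~2.2]{BLS}, inner vertices have value $4$ and outer vertices
have value $3$, apart from an independent set of outer vertices of value $2$. Up to
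three consecutive outer vertices are ``precolored,'' that is, removed in advance. The
statement fails when a vertex of value $2$ is adjacent to all three of them, so this
configuration must be ruled out whenever the induction hypothesis is used. The proof
takes a counterexample that is extremal in four parameters, analyzes its separating
paths of length at most two, and then goes through a series of reducible
configurations. The later extensions of Theorem~\ref{theo:planar} by Davies and
Smith-Roberge \cite{DaS}, Dvo\v{r}\'ak and Smith-Roberge \cite{DvS}, and He, Li,
Wang, and Yang \cite{HLWY} keep both the longer precolored path and the exception.

Here we prove Theorem~\ref{theo:planar} with neither. We precolor a single edge $ab$
and relax the independence requirement: \emph{the neighbors of $b$ are exempt from
it}. To see why this helps, suppose we cut the graph along a path $ywv$, where $y$ is
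an outer vertex with only one neighbor $z$ beyond the cut. Instead of treating $y$ as
a third precolored vertex, we lower the value of $z$ from $3$ to $2$. This may spoil
independence, but $z$ is adjacent to $w$, and $w$ can play the role of $b$. The
exemption costs almost nothing, since we remove vertices next to $a$, at the other
end of the outer path.

The exemption is the new ingredient. The use of near-triangulations with a
precolored edge is Thomassen's \cite{Tho94}. The independent set of outer vertices
with small lists comes from \cite{DLM}, where it is modeled on \cite{Tho95}, and was
brought to weak degeneracy in \cite{BLS}. We also take from these works the plan of
cutting along short paths and cycles and then removing a few consecutive outer
vertices. Leaving a vertex of small degree to the end is a standard device, used for
instance in \cite{DvS,HLWY}. No result of these papers is needed in the proof.

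Two elementary lemmas are recorded in \S\ref{sec:prelim}, and
Theorem~\ref{theo:planar} is proved in \S\ref{sec:planar}.

\section{Preliminary results}\label{sec:prelim}

Values never increase. Hence, to see that a sequence of operations removing all the
vertices creates no negative value, it is enough to look at each vertex at the moment
of its removal.

Our first lemma lets us pass to triangulations. It is a known variant of
\cite[Lemma~2.1]{BL}.

\begin{lemma}[Adding edges]\label{lemma:edges}
If $G$ is a spanning subgraph of $G^*$, then $\wdg(G) \leq \wdg(G^*)$.
\end{lemma}
\begin{proof}
Start both graphs with the constant value $\wdg(G^*)$, and imitate in $G$ a
successful sequence of operations for $G^*$, replacing $\delsave(u,w)$ by $\del(u)$
whenever it is not allowed in $G$. We check that the current values $h$ in $G$ and
$h^*$ in $G^*$ always satisfy $h \geq h^*$. A vertex $w$ can lose a unit in $G$ but
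not in $G^*$ only when $\delsave(u,w)$ is replaced and $uw \in E(G)$. In that case
$h(w) \geq h(u) \geq h^*(u) > h^*(w)$, so the inequality survives.
\end{proof}

A \emph{near-triangulation} is a plane graph whose outer face is bounded by a cycle,
the \emph{outer cycle}, and whose other faces are bounded by triangles. Vertices on
the outer cycle are \emph{outer} and the rest are \emph{inner}. A \emph{chord} is an
edge joining two non-consecutive vertices of the outer cycle. If $D$ is a cycle in a
near-triangulation $G$, then $D$ together with everything drawn inside it is again a
near-triangulation, which we denote by $\disc{D}$.

\begin{lemma}[Removing an outer vertex]\label{lemma:peel}
Let $G$ be a near-triangulation with at least $4$ vertices, and let $v$ be an outer
vertex incident to no chord. Then $G-v$ is a near-triangulation, and its outer cycle
is obtained by replacing $v$ with the inner neighbors of $v$.
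\end{lemma}
\begin{proof}
Taken in their order around $v$, the neighbors of $v$ form a path that joins the two
neighbors of $v$ on the outer cycle and otherwise consists of inner vertices. This
path and the rest of the outer cycle form the required cycle, unless both are the
same single edge. That happens only when $G$ is a triangle.
\end{proof}

\section{Weak 4-degeneracy of planar graphs}\label{sec:planar}

This section is devoted to our main result, which we restate.

\begin{theocopy}
If $G$ is a planar graph, then $\wdg(G) \leq 4$.
\end{theocopy}

We deduce it from a lemma about the following class of functions.

\begin{defn}[Admissible functions]
Let $G$ be a near-triangulation, let $ab$ be an edge of its outer cycle, and let
$f \colon V(G) \setminus \set{a,b} \to \set{2,3,4}$. Call a vertex $v$ \emph{low} if
$f(v) = 2$. The function $f$ is \emph{admissible} for $(G,a,b)$ if:
\begin{itemize}
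\item $f(v) = 4$ for every inner vertex $v$; and
\item whenever two low vertices are adjacent, at least one of them is adjacent to $b$.
\end{itemize}
\end{defn}

\begin{lemma}\label{lemma:main}
If $f$ is admissible for $(G,a,b)$, then $G-a-b$ is weakly
$(f - \deg_{\set{a,b}})$-degenerate.
\end{lemma}
\begin{proof}
Take a counterexample with the fewest vertices, and let $C$ be its outer cycle. Each
vertex $v$ of $G-a-b$ starts with the value $f(v) - \deg_{\set{a,b}}(v) \geq 0$, so
$|V(G)| \geq 4$. Minimality will be used in two ways.
\begin{enumerate}[label=(\Roman*)]
\item\label{start} Let $G_1$ be a near-triangulation that is a proper induced
subgraph of $G$ and contains $a$ and $b$. The restriction of $f$ is admissible for
$(G_1,a,b)$. So we may begin by removing all vertices of $G_1-a-b$, and this saves no
vertex outside $G_1$.

\item\label{finish} Let $H$ be a near-triangulation that is a proper induced subgraph
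of $G$, with an edge $pq$ on its outer cycle. Suppose that the vertices still present
are those of $H-p-q$, and write their current values as $g - \deg_{\set{p,q}}$. If
$g$ is admissible for $(H,p,q)$, then we can remove them all, a contradiction. Note
that $g = f - \deg_{V(G) \setminus V(H)}$ when none of these vertices has been saved.
\end{enumerate}

\begin{claim}\label{claim:chord}
The cycle $C$ has no chord.
\end{claim}
\begin{proof}
A chord $pq$ splits $G$ into near-triangulations $G_1$ and $H$, where $G_1$ contains
the edge $ab$. If $b$ is an end of the chord, let $q = b$. Apply \ref{start} to $G_1$.
What remains is $H-p-q$, with $g = f$. A vertex of $H-p-q$ can be adjacent to $b$ only
if $q = b$, so $g$ is admissible for $(H,p,q)$, and \ref{finish} applies.
\end{proof}

\begin{claim}\label{claim:triangle}
No triangle of $G$ has a vertex inside it.
\end{claim}
\begin{proof}
Suppose that the set $U$ of vertices inside a triangle $pqr$ is nonempty. Apply
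\ref{start} to $G-U$, and let $H \defeq \disc{pqr} - r$. By Lemma~\ref{lemma:peel},
$H$ is a near-triangulation in which all neighbors of $r$ are outer. Thus
$g = 4 - \deg_{\set{r}} \geq 3$ is admissible for $(H,p,q)$, and \ref{finish} applies.
\end{proof}

In particular, $C$ is not a triangle. Write $C = a\,v_1 \ldots v_m\,b$ with
$m \geq 2$, and put $v_{m+1} \defeq b$. By Claim~\ref{claim:chord}, among
$v_1,\ldots,v_m$ only $v_1$ is adjacent to $a$ and only $v_m$ is adjacent to $b$.
Hence no two consecutive vertices among $v_1, \ldots, v_{m-1}$ are both low. Let
$i \defeq 2$ if $m \geq 3$ and $v_2$ is low, and let $i \defeq 1$ otherwise. Set
\[
y \defeq v_i, \qquad z \defeq v_{i+1}, \qquad z' \defeq v_{i+2}.
\]
This choice guarantees the following:
\begin{enumerate}[label=(\alph*)]
\item\label{a} $y$ is not adjacent to $b$, so its initial value is at least $1$;
\item\label{b} if $i = 2$, then $v_1$ is not low;
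\item\label{c} if $z' \neq b$, then $z$ is not low, and its initial value is at least $3$.
\end{enumerate}
Let $yzw$ be the inner face containing the edge $yz$. By Claims~\ref{claim:chord}
and~\ref{claim:triangle}, $w$ is an inner vertex and is the only common neighbor of
$y$ and $z$.

\begin{claim}\label{claim:next}
Either $z' = b$ or $z'$ is low.
\end{claim}
\begin{proof}
Otherwise, perform $\del(y)$ and consider $H \defeq G-y$ with
$g = f - \deg_{\set{y}}$. The inner neighbors of $y$ become outer and have $g = 3$.
The only other vertices affected are $z$ and, if $i=2$, also $v_1$. By \ref{b} and
\ref{c}, they have $g \geq 2$. Their only neighbors on $C-y$ are $z'$ and $a$,
respectively, so neither has a neighbor with $g = 2$. Thus $g$ is admissible for
$(H,a,b)$, and \ref{finish} applies.
\end{proof}

The next claim is the reason for exempting the neighbors of $b$.

\begin{claim}\label{claim:far}
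The vertex $w$ is not adjacent to any $v_j$ with $i+2 \leq j \leq m$.
\end{claim}
\begin{proof}
Suppose that $w$ is adjacent to such a $v_j$. Then $G$ splits into the face $yzw$ and
the two near-triangulations
\[
G_1 \defeq \disc{a\,v_1 \ldots v_i\,w\,v_j \ldots v_m\,b}
\qquad\text{and}\qquad
H \defeq \disc{w\,v_{i+1} \ldots v_j},
\]
which are induced by Claim~\ref{claim:chord}. Apply \ref{start} to $G_1$. The only
edge from $H-v_j-w$ to a vertex outside $H$ is $zy$. So $g$ agrees with $f$, except
that $g(z) = f(z) - 1$, which is at least $2$ by \ref{c}. No vertex of $H-v_j-w$ is
adjacent to $b$, so every edge whose ends both have $g = 2$ contains $z$. As $z$ is
adjacent to $w$, the function $g$ is admissible for $(H,v_j,w)$, and \ref{finish}
applies.
\end{proof}

\begin{claim}\label{claim:square}
If $i = 2$ and $w$ is adjacent to $v_1$, then the neighbors of $v_2$ are exactly
$v_1$, $w$, $v_3$, and $w$ is the only inner vertex adjacent to both $v_1$ and $v_3$.
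\end{claim}
\begin{proof}
The triangles $v_1v_2w$ and $v_2v_3w$ bound faces by Claim~\ref{claim:triangle},
which gives the first assertion. Suppose that $u \neq w$ is an inner vertex adjacent
to $v_1$ and $v_3$. Then $w$ lies inside the cycle $v_1v_2v_3u$. Apply \ref{start} to
$\disc{a\,v_1\,u\,v_3 \ldots v_m\,b}$. This leaves $v_2$ with value $0$, and we
perform $\del(v_2)$. Let $H \defeq \disc{v_1v_2v_3u} - v_2 - v_3$. Since $v_2u$ and
$v_1v_3$ are not edges, Lemma~\ref{lemma:peel}, applied to $v_2$ and then to $v_3$,
shows that $H$ is a near-triangulation in which all neighbors of $v_2$ and $v_3$ are
outer. The function $g = 4 - \deg_{\set{v_2,v_3}}$ takes the value $2$ only at $w$.
So it is admissible for $(H,v_1,u)$, and \ref{finish} applies.
\end{proof}

We are ready to remove all the vertices of $G-a-b$. Begin with $\del(z)$ if $z' = b$,
and with $\delsave(z,z')$ otherwise. The latter is allowed by \ref{c} and
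Claim~\ref{claim:next}. Either way, the vertices $v_j$ with $i+2 \leq j \leq m$ keep
their values, and $G-z$ is a near-triangulation by Lemma~\ref{lemma:peel}.

\smallskip
\textbf{Case 1:} $i = 1$, or $w$ is not adjacent to $v_1$.
\smallskip

By \ref{a}, the value of $y$ is still non-negative, and we perform $\del(y)$. Since
$w$ is the only common neighbor of $y$ and $z$, no chord of $G-z$ is incident to $y$.
Hence $H \defeq G-z-y$ is a near-triangulation in which all neighbors of $y$ and $z$
are outer. Write the current values as $g - \deg_{\set{a,b}}$. Then $g(w) = 2$, and
the other inner neighbors of $y$ and $z$ have $g = 3$. If $i = 2$, then
$g(v_1) = f(v_1) - 1 \geq 2$ by \ref{b}. Elsewhere $g = f$. So the only possible new
low vertices are $w$ and, if $i=2$, also $v_1$. Neither has a low neighbor in $H$, by
Claims~\ref{claim:chord} and~\ref{claim:far} and the assumption of this case. Thus
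$g$ is admissible for $(H,a,b)$, and \ref{finish} gives a contradiction.

\smallskip
\textbf{Case 2:} $i = 2$ and $w$ is adjacent to $v_1$.
\smallskip

Now $v_2$ has value $1$, while $v_1$ has value $f(v_1) - 1 \geq 2$ by \ref{b}. Perform
$\delsave(v_1,v_2)$, and leave $v_2$ until the end. By Claims~\ref{claim:chord}
and~\ref{claim:square}, no chord of $G-v_3$ is incident to $v_2$, and no chord of
$G-v_3-v_2$ is incident to $v_1$. Hence $H \defeq G-v_3-v_2-v_1$ is a
near-triangulation in which all neighbors of $v_1$ and $v_3$ are outer. Write the
current values on $H-a-b$ as $g - \deg_{\set{a,b}}$. Then $g(w) = 2$, the other inner
neighbors of $v_1$ and $v_3$ have $g = 3$, and elsewhere $g = f$. The only new low
vertex is $w$, which has no low neighbor in $H$ by Claim~\ref{claim:far}. So $g$ is
admissible for $(H,a,b)$, and by minimality we can remove all vertices of $H-a-b$.
Among them only $w$ is adjacent to $v_2$, so $v_2$ ends with value $0$. Performing
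$\del(v_2)$ completes the removal, a contradiction.
\end{proof}

The theorem follows at once.

\begin{proof}[Proof of Theorem~\ref{theo:planar}]
The statement is trivial for graphs with at most two vertices, so by
Lemma~\ref{lemma:edges} we may assume that $G$ is a plane triangulation. Give every
vertex the value $4$, choose an edge $ab$ of the outer cycle, and perform $\del(a)$
and $\del(b)$. The remaining values are $4 - \deg_{\set{a,b}}$. The constant function
$4$ is admissible for $(G,a,b)$, so Lemma~\ref{lemma:main} removes all the other
vertices.
\end{proof}

\end{document}
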